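\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,cite}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{\bf Static near-horizon geometries with magnetic fields in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static near-horizon geometries of five-dimensional Einstein-Maxwell-Chern-Simons theory with coupling $\xi$. For two rotational symmetries we complete their classification for all $|\xi|\le1$, a range containing both Einstein-Maxwell theory and minimal supergravity. An AdS$_2$ solution with a magnetic field is locally AdS$_2\times S^2\times S^1$ if $\xi=0$. It belongs to an explicit family with one parameter besides the scale if $0<|\xi|<1/2$, and to an explicit family with two if $|\xi|=1$. There is none if $1/2\le|\xi|<1$. Purely magnetic AdS$_2$ solutions are excluded for every $\xi$, and a further solution exists for each integer $n$ with $3\le n<2|\xi|$. The symmetry assumption cannot be dropped: for every $\xi\neq1$ sufficiently close to $1$ we prove that there is a static $S^3$ horizon with no rotational symmetry at all.
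\end{abstract}

\section{Introduction}

Every extremal black hole has a near-horizon geometry, which solves a system of equations on a cross-section $\cH$ of the horizon. Solving this system is the first step in any uniqueness theorem for such black holes; see \cite{LR} for a review. In four-dimensional Einstein-Maxwell theory the only static solution with spherical $\cH$ is AdS$_2\times S^2$ \cite{CT}. In five dimensions the supersymmetric solutions of minimal supergravity are known \cite{R}, as are the vacuum solutions with $U(1)^2$ symmetry \cite{KLvac}.

The static problem in five-dimensional Einstein-Maxwell theory with Chern-Simons coupling $\xi$ was taken up by Kunduri and Lucietti \cite{KL}. They showed that a $U(1)^2$-invariant solution is either locally AdS$_3\times S^2$ or a warped product of AdS$_2$ with $\cH$, and they found all AdS$_2$ solutions without a magnetic field. The case with a magnetic field was left open. They gave examples for $\xi^2<1/4$ and raised three possibilities: that purely magnetic solutions do not exist, that AdS$_2\times S^2\times S^1$ is the only solution for $\xi=0$, and that there is no solution for $\xi^2\ge1/4$.

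Later work has mostly concerned rotating horizons. In minimal supergravity ($\xi=1$) a hidden symmetry fixes the functional form of all $U(1)^2$-invariant solutions \cite{KLhid}; see also \cite{AKK}. The constants in that form obey nonlinear constraints, which have prevented an explicit classification. For general $\xi$, rotating solutions were found numerically by Horowitz and Santos \cite{HS}. Colling and Liu \cite{CL} recently determined all rotating horizons with a constant non-zero co-rotating electric field. To our knowledge the static classification has remained open for every value of $\xi$.

In this paper we complete it for $|\xi|\le1$ (Theorem 2). The first two possibilities above are true. The third is true for $1/2\le|\xi|<1$, but fails in minimal supergravity, where we give all the solutions in closed form. It also fails for every $|\xi|>3/2$ (Theorem 3). We reduce the field equations to an autonomous system, assign a number of nodes to each regular solution, and use comparison arguments to decide which numbers can occur. No integrability is needed.

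We also ask whether rotational symmetry is automatic. It is for rotating horizons, by the rigidity theorem of Dunajski and Lucietti \cite{DL} and its extension by Colling \cite{C}. We prove that it is not for static ones: near the supergravity coupling there are $S^3$ horizons with no continuous symmetry (Theorem 1). They branch off AdS$_2\times S^3$ along zero modes. Horowitz, Kolanowski and Santos \cite{HKS} used this mechanism to construct asymmetric horizons, perturbatively and numerically, with a negative cosmological constant. Here the cosmological constant is zero.

One statement of \cite{KL} needs correction. Its Lemma 1 (we refer to the first arXiv version) asserts that the warp factor is constant when $\xi$ and both fields are non-zero. The proof treats multiplication by a function as diagonal in an eigenbasis of the Laplacian, and the solutions below are counterexamples. The results we quote from \cite{KL} do not depend on that lemma.

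Section 2 gives the equations. Section 3 treats horizons without rotational symmetry and Section 4 those with $U(1)^2$ symmetry. Section 5 collects the results and states what remains open.

\section{Near-horizon equations}

The field equations are
\be
R_{\mu\nu}=2\cF_{\mu\rho}\cF_\nu{}^\rho-\tfrac13g_{\mu\nu}\cF^2,\qquad
d\star\cF+\tfrac{2\xi}{\sqrt3}\cF\wedge\cF=0,\qquad d\cF=0 .
\ee
We take $\cH$ closed, connected and oriented, and all fields smooth. A static near-horizon geometry of AdS$_2$ type is
\be\label{nh}
ds^2=\Gamma\,(-r^2dv^2+2\,dv\,dr)+\gamma,\qquad
\cF=\tfrac{\sqrt3}{2}\,e\,dr\wedge dv+\hat\cF .
\ee
Here $\gamma$ is a metric, $\Gamma=\psi^2$ a positive function and $\hat\cF$ a closed two-form on $\cH$. The constant $e$ is the electric field, and $B=\star_3\hat\cF$ is the magnetic field. The field equations are equivalent to \cite[\S3.1]{KL}
\begin{align}
R_{ab}&=2\psi^{-1}\nabla_a\nabla_b\psi+\Big(\frac{e^2}{2\psi^4}+\frac43|B|^2\Big)\gamma_{ab}-2B_aB_b,\label{ric}\\
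\tfrac12\nabla^2\Gamma&=-1+e^2\Gamma^{-1}+\tfrac23\Gamma|B|^2,\label{gam}\\
d(\Gamma B)&=2\xi e\,\hat\cF.\label{max}
\end{align}
These equations are invariant under an overall scaling, and reversing the orientation of $\cH$ changes the sign of $\xi e$. We may therefore assume
\be
e\in\{0,1\},\qquad \xi\ge0,\qquad\text{and we write}\quad\lambda=2\xi e .
\ee
For every $\xi$ there is the solution AdS$_2\times S^3$, with $e=\psi=1$, $B=0$ and $\gamma=\gamma_0$ the round metric of radius $2$.

\section{Static geometries without rotational symmetry}

By a rotational symmetry we mean a non-zero vector field on $\cH$ which preserves the metric (\ref{nh}), that is, which preserves $\gamma$ and $\psi$.

\medskip\noindent{\bf Theorem 1:} There is $\delta>0$ such that, whenever $0<|\xi-1|<\delta$, equations (\ref{ric})--(\ref{max}) have a smooth solution on $S^3$ with $e=1$, $B\not\equiv0$ and no rotational symmetry.

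\medskip\noindent{\bf Proof:} Write $\hat\cF=dA$. The equations are the Euler-Lagrange equations of
\be
S=\int\Big(\psi^2R+2|\nabla\psi|^2-2+\frac{3}{2\psi^2}-2\psi^2|B|^2\Big)dV_\gamma+4\xi\int A\wedge dA .
\ee
We look for critical points near AdS$_2\times S^3$ with a finite symmetry group. Let $(x_1,\dots,x_4)$ be the unit position vector on $S^3$. Let $G\subset SO(4)$ be generated by $-1$ and the tetrahedral group of rotations of $(x_1,x_2,x_3)$ which preserve $x_1x_2x_3$. Consider the $G$-invariant fields
\be\label{slice}
\psi=\exp f,\qquad \gamma=\exp(2w-4f)\,(\gamma_0+h),\qquad A,
\ee
with $h$ transverse traceless and $A$ coclosed with respect to $\gamma_0$, and with $(f,w,h,A)$ small in the Sobolev space $H^6$.

A critical point of $S$ on this slice solves all the equations. Indeed, $\gamma_0$ has no $G$-invariant conformal Killing field. By the York \cite{Y} and Hodge decompositions, an invariant variation of the background is therefore uniquely the sum of a variation within the slice, a Lie derivative and a gauge transformation. This says that a certain bounded linear map is invertible, so it remains true near the background. The last two kinds of variation leave $S$ unchanged. Hence the gradient of $S$ is orthogonal to all invariant variations, and being invariant it vanishes. The solution is smooth by elliptic regularity in harmonic coordinates.

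\emph{Zero modes.} For $h=0$, with norms and volume taken from $\gamma_0$,
\begin{multline}\label{Sconf}
S=\int\Big[\mathrm e^{w}\big(\tfrac32+2|\nabla w|^2-6|\nabla f|^2\big)-2\mathrm e^{3w-6f}+\tfrac32\mathrm e^{3w-8f}\\
-2\mathrm e^{4f-w}|{\star}dA|^2\Big]+4\xi\int A\wedge dA .
\end{multline}
Including the standard second variation in $h$, the quadratic part of $S$ is
\begin{multline}\label{S2}
\int\Big[2|\nabla w|^2-\tfrac32w^2-6|\nabla f|^2+12f^2-\tfrac14|\nabla h|^2-\tfrac18|h|^2\\
-2|{\star}dA|^2\Big]+4\xi\int A\wedge dA .
\end{multline}
On functions $-\nabla^2$ has eigenvalues $\ell(\ell+2)/4$. On coclosed one-forms $\star d$ has eigenvalues $\pm(\ell+1)/2$ with $\ell\ge1$, and the eigenspaces have $SU(2)\times SU(2)$ spins $(\frac{\ell\pm1}2,\frac{\ell\mp1}2)$. At $\xi=1$ the zero modes are thus as follows.
\begin{itemize}
\item The $\ell=1$ harmonics in $w$. These are odd, so none is invariant.
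\item The $\ell=2$ harmonics in $f$. Under the $SO(3)$ fixing $x_4$ they have spins $0,1,2$.
\item The forms with $\star dA=2A$. These are even and have $SO(3)$ spins $1,2,3$.
\end{itemize}
The tetrahedral group fixes no vector of spin $1$ or $2$, and in spin $3$ it fixes only the line of $x_1x_2x_3$. So the invariant kernel is spanned by $f=Y\equiv4x_4^2-1$ and by one form $A_0$ of spin $3$. We normalise $\langle|{\star}dA_0|^2\rangle=1$, where $\langle\cdot\rangle$ denotes the average over $S^3$.

We need two cubic averages. The moments $\langle x_4^2\rangle=\frac14$, $\langle x_4^4\rangle=\frac18$, $\langle x_4^6\rangle=\frac5{64}$ give $\langle Y^3\rangle=1$. By Schur's lemma, $\langle Y|A|^2\rangle/\langle|A|^2\rangle$ is the same for all forms in the complexified spin $3$ space. One such form is $z_1^2(z_1dz_2-z_2dz_1)$, where $z_1=x_1+ix_2$ and $z_2=x_3\pm ix_4$ according to the orientation. Its squared norm is proportional to $\sigma^2$, where $\sigma=|z_1|^2$ is uniformly distributed on $[0,1]$. At fixed $\sigma$ the mean of $Y$ is $1-2\sigma$. Therefore
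\be
\langle Y|{\star}dA_0|^2\rangle=3\int_0^1(1-2\sigma)\sigma^2d\sigma=-\tfrac12 .
\ee

\emph{The reduced problem.} The gradient of $S$ along the slice is a smooth map from $H^6$ to $H^4$. By (\ref{S2}), its linearisation at $\xi=1$ is invertible on the orthogonal complement of the kernel. Put $\nu=\xi-1$, and let $pY$ and $qA_0$ be the kernel components of $f$ and $A$. The implicit function theorem determines the other components, which are of second order in $(p,q,\nu)$. It remains to find critical points in $(p,q)$ of the resulting smooth function $S_{\rm red}$.

This function is even in $q$, because $S$ is even in $A$. The components outside the kernel affect it only from fourth order on. For $w=0$ the cubic terms in the integrand of (\ref{Sconf}) are $-56f^3-8f|{\star}dA|^2$. Hence
\be
S_{\rm red}/{\rm Vol}(\gamma_0)={\rm const}+2\nu q^2-56p^3+4pq^2+O_4 ,
\ee
where $O_j$ denotes terms of order at least $j$ in $(p,q,\nu)$. Critical points with $q\neq0$ are the solutions of
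\be
-168p^2+4q^2+O_3=0,\qquad 4\nu+8p+O_2=0 .
\ee
Set $(p,q)=\nu(\hat p,\hat q)$ and divide these equations by $\nu^2$ and $\nu$ respectively. At $\nu=0$ they have the nondegenerate solution $\hat p=-\frac12$, $\hat q=\sqrt{21/2}$. It therefore persists for small $\nu$ of either sign.

\emph{Absence of symmetry.} Suppose that these solutions have rotational symmetries $X$ along a sequence $\nu\to0$. The trace-free part of (\ref{ric}) determines $B$ up to sign, so $X$ also preserves $B$. Normalise $(X,\nabla X)$ at one point. By Killing transport, a subsequence converges in $C^1$ to a non-zero Killing field $X_0$ of $\gamma_0$. Since $f/\nu\to-Y/2$ and $dA/\nu\to\sqrt{21/2}\,dA_0$ in $C^1$, the field $X_0$ preserves $Y$ and $A_0$. The first condition puts $X_0$ in $so(3)$. The second then says that it annihilates $x_1x_2x_3$, which forces $X_0=0$. This is a contradiction. \hfill$\square$

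\section{Static geometries with two rotational symmetries}

We now assume that the solution is invariant under an effective $U(1)^2$ action on $\cH$ and, as in \cite{KL}, that $\cH$ is not a torus. We use the following facts from \cite[\S4]{KL}. A static solution is either locally AdS$_3\times S^2$ or of the form (\ref{nh}). In the second case there are coordinates in which
\be\label{toric}
\gamma=\frac{\Gamma\,dx^2}{1-x^2}+g,\qquad \det g=\frac{1-x^2}{\Gamma},\qquad \hat\cF=\frac{\sqrt3}2\,da,
\ee
with $g=g_{ij}(x)d\phi^id\phi^j$, $a=a_i(x)d\phi^i$ and $-1\le x\le1$. The $\phi^i$ are linear combinations of the two angles, and $x$ is the coordinate $\sigma$ of \cite{KL} after a shift and a rescaling. At $x=\pm1$ one combination $m_\pm$ of the Killing fields vanishes. The solutions with $\hat\cF=0$ were all found in \cite{KL}.

\medskip\noindent{\bf Theorem 2:} Consider a $U(1)^2$-invariant solution (\ref{nh}) with $\hat\cF\not\equiv0$ and non-toroidal $\cH$. Then $e\ne0$, whatever the value of $\xi$, and we scale to $e=1$. If $|\xi|\le1$, then $\gamma=\Gamma dx^2/(1-x^2)+g$ and $\hat\cF=\pm\frac{\sqrt3}2da$ with
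\be\label{mob}
\Gamma=\frac{(1-\alpha x)^2}{1-\alpha^2}\,H,\qquad u=\frac{x-\alpha}{1-\alpha x},\qquad -1<\alpha<1,
\ee
and one of the following holds for suitable linear combinations $\chi,\varphi$ of the angles.
\begin{enumerate}
\item[(i)] $\xi=0$, $\alpha=0$, $H=\frac32$, $g=d\chi^2+\frac32(1-u^2)d\varphi^2$ and $a=u\,d\varphi$. This is locally AdS$_2\times S^2\times S^1$.
\item[(ii)] $0<|\xi|<\frac12$, $H=\frac12(3-4\xi^2)$ and
\be
g=4\xi^2(d\chi+u\,d\varphi)^2+H(1-u^2)d\varphi^2,\qquad a=\sqrt{1-4\xi^2}\,(d\chi+u\,d\varphi).
\ee
\item[(iii)] $|\xi|=1$ and, with a constant $c>2$ and $c_\pm=(c\mp1)^2(c\pm2)$,
\begin{align}
H&=\tfrac14\big[(c-1)(c+2)-(c+1)(c-2)u^2\big],\label{Hs}\\
g&=\frac{c_+-c_-u^4}{4H^2}\Big(d\chi+\frac{u(c_+-c_-u^2)}{c_+-c_-u^4}\,d\varphi\Big)^2+\frac{4H(1-u^2)}{c_+-c_-u^4}\,d\varphi^2,\label{gs}\\
a&=\frac{\sqrt{c^2-4}}{4H}\Big(\big[c-1-(c+1)u^2\big]d\chi-2u\,d\varphi\Big).\label{as}
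\end{align}
\end{enumerate}
In particular there is no solution for $\frac12\le|\xi|<1$. In cases (ii) and (iii) $\cH$ is $S^3$ or a lens space. Every member of these two families, with suitable periods and orientation, is a smooth solution on $S^3$.

\medskip
The proof occupies Sections 4.1--4.5.

\subsection{An autonomous system}

Put $x=\tanh t$ and let a prime denote $d/dt$. This is the geodesic parameter of the sigma model treatments \cite{HI,KLhid}. Define $E\ge0$, $W$ and $k$ by
\be
E^2=e^2\det g,\qquad W=a'^{\,T}g^{-1}a',\qquad k=\tfrac12(\log\det g)' .
\ee
The $ij$ components of (\ref{ric}) and the Maxwell equation become
\be\label{mat}
(g^{-1}g')'+3g^{-1}a'a'^{\,T}+(E^2-W)\mathbf 1=0,\qquad (g^{-1}a')'=\lambda\,\epsilon a',
\ee
where $\epsilon$ is the antisymmetric symbol, with its sign fixed by the orientation. Equation (\ref{gam}) is the trace of the first of these. The remaining component of (\ref{ric}) is
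\be\label{con}
\tfrac14{\rm tr}\,(g^{-1}g')^2+k^2+\tfrac32(E^2+W)=2 .
\ee
None of these equations contains $t$ explicitly. A translation by $t_0$ does, however, change $\Gamma={\rm sech}^2t/\det g$. This is the origin of the parameter in (\ref{mob}), where $\alpha=\tanh t_0$ and $u=\tanh(t-t_0)$.

Near $x=-1$ the function $z=\exp(2t)$ is a smooth positive multiple of the squared distance from the axis. Choose the $\phi^i$ so that $m_-\propto\partial_1$. Smoothness means that $\Gamma>0$ and $g_{ij}$ are smooth in $z$, with
\be\label{axis}
g_{11}=C_1z+O(z^2),\qquad g_{12}=O(z),\qquad g_{22}=C_2+O(z),\qquad C_1,C_2>0,
\ee
and that the period along $m_-$ removes the conical singularity. The form $a$ is smooth there if and only if the $a_i$ are smooth in $z$ and $a_1=O(z)$. The same holds at $x=1$.

For the rest of this subsection let $\lambda>0$. By (\ref{max}), $\Gamma B/\lambda$ is a globally smooth potential for $\hat\cF$. Choosing $a$ accordingly gives
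\be\label{first}
a'=\lambda\,g\,\epsilon\,a .
\ee
So $a$ has no zeros for finite $t$, $a'$ is orthogonal to $a$, and $W=\lambda^2E^2|a|^2>0$. The forms $\theta=a/|a|$ and $\beta=a'/(\lambda E^2|a|)$ satisfy $g=\theta^2+E^2\beta^2$, and $\theta\wedge\beta$ is constant. We may therefore define functions $P$ and $\zeta\equiv1-2\eta$ by
\be\label{frame}
\theta'=\tfrac12(k-P)\theta+\lambda E^2\beta,\qquad \beta'=-\lambda\zeta\,\theta-\tfrac12(k-P)\beta .
\ee
An equivalent form is
\be\label{recon}
a''=(k+P)a'-\lambda^2E^2\zeta\,a,\qquad g=W^{-1}\big(a'^{\,2}+\lambda^2E^2a^2\big).
\ee
In the orthonormal coframe $(\theta,E\beta)$ the tensor $g'$ has diagonal entries $k-P$, $k+P$ and off-diagonal entry $2\lambda E\eta$. Also $|a|'=-\frac12(k-P)|a|$. Substituting in (\ref{mat}) gives
\be\label{sys}
\begin{gathered}
(E^2)'=2kE^2,\qquad W'=(k+P)W,\qquad \eta'=P(1-\eta)-k\eta,\\
k'=-E^2-\tfrac12W,\qquad P'=-4\lambda^2E^2\eta(1-\eta)-\tfrac32W .
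\end{gathered}
\ee
Thus $k$ is strictly decreasing, $(\eta W)'=PW$ and $((1-\eta)W)'=kW$. There are two first integrals,
\be
I_1=k^2+E^2+(1-\eta)W,\qquad I_2=P^2+4\lambda^2E^2\eta^2+3\eta W,
\ee
and (\ref{con}) reads $3I_1+I_2=4$. The system is invariant under the \emph{reversal} $(t,k,P)\to(-t,-k,-P)$.

The point $(E^2,W,\eta,k,P)=(0,0,\frac12,1,1)$ is an equilibrium with eigenvalues $2,2,0,0,-2$. Its unstable manifold is an analytic surface with coordinates $(E^2,W)$, on which the flow is analytically linearisable by Poincar\'e's theorem. So for each $b\in[0,\infty]$ there is exactly one orbit $\mathcal O_b$ which leaves this point at the rate $O(z)$ with $W/E^2\to b^2$. It is analytic in $z$ near $z=0$, depends continuously on $(b,\lambda)$, and has
\be\label{I}
I_1=I_2=1 .
\ee
It exists for all $t$, because $3I_1+I_2=4$ bounds $k,E,W$ and gives $|P|\le2$, while the equation for $\eta$ is linear. We call an orbit \emph{regular} if both it and its reversal are among the $\mathcal O_b$ with $0<b<\infty$.

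\medskip\noindent{\bf Lemma 1:} Let $\lambda>0$. A smooth horizon with $\hat\cF\not\equiv0$ gives a regular orbit, and $\cH$ is $S^3$ or a lens space. Conversely, a regular orbit with any choice of the origin of $t$ determines a smooth solution on $S^3$.

\medskip\noindent{\bf Proof:} If $a_2$ vanished at $z=0$, integrating (\ref{first}) with (\ref{axis}), first for $a_1$ and then for $a_2$, would give $\max_i\sup_{[0,z]}|a_i|\le Cz\max_i\sup_{[0,z]}|a_i|$. This would force $a\equiv0$. Hence $|a|$ has a positive limit, and $\theta,\beta$ are smooth in $z$ and independent up to $z=0$. Their $t$-derivatives are $O(z)$, so $k-P$ and $\zeta$ are $O(z)$ by (\ref{frame}). So are $k-1$, $E^2$ and $W$, and $W/E^2=\lambda^2|a|^2$ has a positive limit. The same argument applies at the other axis, so the orbit is regular.

Conversely, given a regular orbit, solve (\ref{frame}) with $\theta\wedge\beta=\pm d\phi^1\wedge d\phi^2$. The solution is unique up to a linear change of the $\phi^i$. Put $g=\theta^2+E^2\beta^2$, $a=\sqrt W\theta/(\lambda E)$ and $\Gamma={\rm sech}^2t/E^2$. These satisfy (\ref{mat}) and (\ref{con}). The coefficients in (\ref{frame}) are analytic in $z$ and $O(z)$, so $\theta,\beta$ extend analytically to $z=0$. The smoothness conditions then hold, with $m_-$ the vector annihilated by $\theta$ at $z=0$. The other axis is the same.

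Finally, (\ref{mat}) and (\ref{first}) show that the matrix
\be
J=g^{-1}g'-k\mathbf 1+\tfrac32\lambda\,\epsilon\,a\,a^T
\ee
is constant. Its limits at the two axes give $Jm_-=m_-$ and $Jm_+=-m_+$. So $m_\pm$ are independent, and $\cH$ is $S^3$ or a lens space. In the converse direction the two conical singularities can be removed independently, which gives $S^3$. \hfill$\square$

\medskip
At a zero of $\eta$, (\ref{sys}) and (\ref{I}) give $\eta'=P=\pm1$. On a regular orbit $\eta\to\frac12$ at both ends. Hence $\eta$ has a finite, even number $2(n-1)$ of zeros, which we call \emph{nodes}.

\subsection{Solutions without nodes}

The relation $I_1=I_2$ can be written
\be\label{diff}
k^2-P^2=\lambda^2E^2(1-\zeta)^2-E^2+(1-2\zeta)W .
\ee
With its help (\ref{sys}) gives
\be\label{key}
\zeta'=(k-P)-(k+P)\zeta,\qquad (k-P)'=k^2-P^2+(2W+4\lambda^2E^2\eta)\,\zeta .
\ee

\noindent{\bf Lemma 2:} Let $\lambda\ge0$. Consider a solution of (\ref{sys}) and (\ref{I}) with $W>0$ and with $\zeta W\to0$ as $t\to\pm\infty$. Then $\zeta\ge0$. If moreover $\eta>0$ everywhere, then $\lambda<1$ and, with $u=\tanh(t-t_0)$ for some $t_0$,
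\be\label{ground}
\zeta=0,\qquad k=P=-u,\qquad E^2=\frac{2(1-u^2)}{3-\lambda^2},\qquad W=(1-\lambda^2)E^2 .
\ee

\noindent{\bf Proof:} The function $M=\zeta W$ satisfies $M'=(k-P)W$, so (\ref{key}) gives
\be
M''-2(k+P)M'=(2W+4\lambda^2E^2\eta)M .
\ee
Where $M<0$ we have $\eta>\frac12$. Thus $M$ has no negative minimum, and $M\ge0$. If $\eta>0$ everywhere there is no positive maximum either, so $\zeta\equiv0$ and $k=P$. Then (\ref{diff}) gives $W=(1-\lambda^2)E^2$, and $I_1=1$ gives $k'=k^2-1$. \hfill$\square$

\medskip
For $0<\lambda<1$ the orbit (\ref{ground}) is regular. The components of $a$ solve $a''=2ka'$, so they are linear combinations of $1$ and $u$. Equation (\ref{recon}) then yields case (ii) of Theorem 2.

\subsection{Vanishing electric field or Chern-Simons coupling}

\noindent{\bf Lemma 3:} If $\lambda=0$ and $\hat\cF\not\equiv0$, then $e\ne0$ and the solution is case (i).

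\medskip\noindent{\bf Proof:} By (\ref{mat}), $m=g^{-1}a'$ is a constant non-zero vector. Its squared norm is $W=\frac43(1-x^2)\Gamma|B|^2$, so it vanishes on both axes. By (\ref{mat}) again, $(g^{-1}g'm)'$ is proportional to $m$, and by (\ref{axis}), $g^{-1}g'm\to\mp2m$ as $t\to\pm\infty$. Hence $m$ is an eigenvector of $g^{-1}g'$ for all $t$. Call its eigenvalue $k+P$. Then $k,P\to\mp1$ as $t\to\pm\infty$, and
\be
W'=(k+P)W,\qquad k'=-E^2-\tfrac12W,\qquad P'=-\tfrac32W .
\ee
The function $3k-P$ runs from $2$ to $-2$ and has derivative $-3E^2$. Thus $e\neq0$, and so $\xi=0$.

Since $P$ decreases strictly from $1$ to $-1$, the function $\eta=(1-P^2)/(3W)$ is positive. With this definition (\ref{sys}) and (\ref{I}) hold with $\lambda=0$, and Lemma 2 gives (\ref{ground}). Take $m=\partial_1$. The eigenvector property says that $g_{12}/g_{11}$ is constant, so we may set $g_{12}=0$. Then $g=E^2(d\phi^1)^2+(d\phi^2)^2$, and $\Gamma$ is given by (\ref{mob}) with $H=\frac32$. The ratio of $|m|$ to the distance from the axis $x=\pm1$ tends to $1/\Gamma(\pm1)$. Both conical singularities are absent only if these limits agree, that is, if $\alpha=0$. \hfill$\square$

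\subsection{Minimal supergravity}

\noindent{\bf Lemma 4:} For $\lambda=2$ every $\mathcal O_b$ with $0<b<\infty$ is regular and has two nodes. It gives case (iii) with $c^2=4+b^2$.

\medskip\noindent{\bf Proof:} Let $H$ be given by (\ref{Hs}), and put $E^2=y=(1-u^2)/H$ and $D=b^2(b^2+3)/16$. Then $k=y'/(2y)=-cu/(2H)$, and
\be
k^2=1-(1+\tfrac12b^2)y+Dy^2 .
\ee
Define $W$, $\eta$ and $P$ by
\be
W=b^2y-4Dy^2,\qquad \eta W=\tfrac12b^2y-3Dy^2,\qquad PW=k\,(b^2y-12Dy^2).
\ee
In terms of $u$,
\be
W=\frac{b^2(1-u^2)\,[c-1+(c+1)u^2]}{4H^2}>0,\qquad \zeta=\frac{(c^2-1)(1-u^2)}{2\,[c-1+(c+1)u^2]} .
\ee
From $y'=2ky$ we obtain $k'=-y-\frac12W$, $(\eta W)'=PW$ and $((1-\eta)W)'=kW$. The relation $I_2=1$ is the polynomial identity
\be
k^2(b^2-12Dy)^2+4y(b^2-6Dy)^2=(1-\tfrac32b^2y+9Dy^2)(b^2-4Dy)^2 ,
\ee
which holds for the stated $D$. Differentiating $I_2=1$ gives the equation for $P$. So we have a solution of (\ref{sys}). It is symmetric under reversal and has the asymptotics of $\mathcal O_b$, so it is $\mathcal O_b$ and is regular. Its nodes are at $u=\pm(c-1)/(c+1)$. The two components of (\ref{as}) are independent solutions of the linear equation in (\ref{recon}), and the formula for $g$ there gives (\ref{gs}). \hfill$\square$

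\subsection{Solutions with nodes}

Every supergravity orbit has its nodes at $k=\pm\frac13$. For other couplings the first two nodes are displaced from these values in a definite direction.

\medskip\noindent{\bf Lemma 5:} Let $\lambda>0$ and $\mu\equiv\lambda^2-4\neq0$. If $t_1<t_2$ are the first two nodes of a regular orbit, then
\be
\mu\,\big(k(t_1)-\tfrac13\big)\ge0,\qquad \mu\,\big(k(t_2)+\tfrac13\big)>0 .
\ee

\noindent{\bf Proof:} On $(-\infty,t_1)$ we have $0\le\zeta<1$ by Lemma 2. From (\ref{sys}) and (\ref{key}),
\be
\zeta''=\big[(k+P)^2+E^2+4W+4\lambda^2E^2\eta(2-\eta)\big]\zeta .
\ee
So $\zeta$ is convex on this interval. It tends to $0$ at $-\infty$ and cannot have a double zero, so $\zeta>0$ and $\zeta'\ge0$ there.

Define
\be
\begin{gathered}
\omega=\tfrac12(3k-P),\qquad N=\tfrac12(1+2\zeta)(1-\zeta),\\
\Phi=k-P-4k\zeta,\qquad T=\omega^2-1-E^2N .
\end{gathered}
\ee
Both $\Phi$ and $T$ vanish on the orbits of Lemma 4. In general
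\be
2k(1+2\zeta)=2\omega-\Phi,\qquad \zeta'=\Phi+2\omega\zeta,\qquad 2\omega'=E^2\big[\lambda^2(1-\zeta^2)-3\big],
\ee
and these give
\be\label{Tp}
T'=E^2\big[\mu(1-\zeta^2)\omega+\tfrac32\zeta\Phi\big].
\ee
Eliminating $W$ from (\ref{I}) gives
\[
(1+\zeta)(1-P^2)-3(1-\zeta)(1-k^2)=E^2(1-\zeta)\big[\lambda^2(1-\zeta^2)-3\big].
\]
Multiply by $1+2\zeta$ and express $P$ and $k$ through $\omega$ and $\Phi$. The result is
\be\label{quad}
2(1-4\zeta^2)T-\tfrac32\Phi\,(\zeta'+2\omega\zeta)=2\mu E^2N(1-\zeta^2).
\ee

As $t\to-\infty$ we have $\omega=1+\frac14(\lambda^2-3)E^2+O(z^2)$, so $T=\frac12\mu E^2+O(z^2)$. Thus $\mu(\omega-\sqrt{1+E^2N})$ is initially positive. Suppose that it has a first zero before $t_1$. At that point $\omega>0$, $T=0$ and $\mu T'\le0$. On the other hand, solving (\ref{quad}) for $\Phi$ and inserting it in (\ref{Tp}) gives
\be
T'=\mu E^2(1-\zeta^2)\Big[\omega-\frac{2\zeta E^2N}{\zeta'+2\omega\zeta}\Big].
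\ee
The bracket is at least $\omega-E^2N/\omega=1/\omega>0$, a contradiction. At $t_1$ we have $N=0$ and $P=-1$. Hence $\mu(\omega-1)=\frac12\mu(3k-1)\ge0$ there, which is the first inequality.

For the second, (\ref{sys}) and (\ref{key}) give
\[
\Phi'=k^2-P^2-4k\zeta'+\zeta\big[2\lambda^2E^2(1-\zeta)+4E^2+4W\big].
\]
Eliminating $W$ by (\ref{diff}), we find
\be\label{Pp}
(2\zeta-1)\Phi'=\big[2k(1+4\zeta^2)+(1+2\zeta)\Phi\big]\Phi-2\mu E^2\zeta(\zeta-1).
\ee
On $(t_1,t_2)$ we have $\zeta>1$. Regard (\ref{Pp}) as a linear equation for $\mu\Phi$ with continuous coefficients on $[t_1,t_2]$. Its source is strictly negative in the interior, and its initial value is $\mu(1-3k(t_1))\le0$. Hence $\mu\Phi(t_2)<0$. At $t_2$ we have $P=\zeta=1$, so $\Phi=-3k-1$ and the second inequality follows. \hfill$\square$

\medskip
Let $t_*$ be the last node. Applying the first inequality to the reversed orbit gives $\mu(k(t_*)+\frac13)\le0$. Together with the second inequality this implies
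\be
\mu\,\big(k(t_2)-k(t_*)\big)>0 .
\ee
Since $k$ decreases and $t_*\ge t_2$, we must have $\mu>0$ and $t_*>t_2$. So for $0<\lambda<2$ a regular orbit has no nodes, and by Lemma 2 it is case (ii). Lemmas 3 and 4 cover $\lambda=0$ and $\lambda=2$, and Lemma 1 gives the topology and the converse statement. This proves Theorem 2.

The same argument, with Lemma 2, shows that for $\lambda>2$ every regular orbit has at least four nodes.

\subsection{Couplings above the supergravity value}

\noindent{\bf Theorem 3:} For each integer $n$ with $3\le n<2|\xi|$ there is a smooth $U(1)^2$-invariant solution on $S^3$ with $e\neq0$, $\hat\cF\not\equiv0$ and exactly $2(n-1)$ nodes. If $|\xi|-1$ is positive and sufficiently small, there is no solution (\ref{toric}) with $\hat\cF\not\equiv0$.

\medskip\noindent{\bf Proof:} Let $0\le b<\infty$. While $k>0$ the function $E$ increases and $k'\le-E^2$. So $\mathcal O_b$ crosses $k=0$, exactly once and transversally. By $I_2=1$, the number $P+2i\lambda E\eta$ never vanishes. Let $\vartheta$ be its continuous argument, with $\vartheta\to0$ as $t\to-\infty$. The nodes are the points where $\vartheta\in\pi\mathbb Z$, and there $\vartheta'=2\lambda E>0$.

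Let $\Theta(b)$ be the value of $\vartheta$ at $k=0$. It is continuous in $(b,\lambda)$. If $b>0$ and $\Theta(b)=(n-\frac12)\pi$, then $k$ and $P$ vanish together. The orbit is then its own reversal, so it is regular with $2(n-1)$ nodes. We examine the two ends of the range of $b$.

For $b=0$ we have $W=0$, and we may write $k=\cos s$, $E=\sin s$ with $ds=E\,dt$. Then
\be\label{pruf}
\frac{d\vartheta}{ds}=2\lambda-\frac{\sin\vartheta}{\sin s},\qquad \vartheta\sim\lambda s\quad\text{as } s\to0 .
\ee
By comparison, $\Theta(0)$ is strictly increasing in $\lambda$. Let $L_j$ be the Legendre polynomials and put $\Pi_\pm=L_{n-1}(k)\pm L_n(k)$. Their recurrence relations give $d\Pi_+/ds=-n\cot(s/2)\,\Pi_-$ and $d\Pi_-/ds=n\tan(s/2)\,\Pi_+$. For $\lambda=n$ the solution of (\ref{pruf}) is therefore
\be
\tan(\vartheta/2)=\cot(s/2)\,\Pi_-/\Pi_+ .
\ee
The polynomial $\Pi_+$ has $n-1$ zeros in $(-1,1)$, the zeros of $\Pi_-$ are their negatives, and the two have no common zero. So there are $n-1$ nodes with $k>0$. Also $\Pi_-/\Pi_+=\pm1$ at $k=0$. Hence $\Theta(0)=(n-\frac12)\pi$ for $\lambda=n$, and $\Theta(0)>(n-\frac12)\pi$ for $\lambda>n$.

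For $b=\infty$ we have $E=0$ and $P=3k-2$, and (\ref{I}) gives
\be
\eta W=(1-k)(3k-1),\qquad W=4k(1-k),\qquad k'=-2k(1-k).
\ee
This orbit has one node, and $k\to0$, $\eta W\to-1$ as $t\to\infty$. By continuous dependence, for large finite $b$ the orbit $\mathcal O_b$ reaches a point with $0<k<\frac1{20}$ and $\eta W<-\frac45$ after exactly one node. From there until $k=0$ we have $\int W dt<\frac1{10}$, since $k'\le-W/2$. As $|(\eta W)'|\le2W$, the function $\eta W$ stays negative. Thus $\Theta(b)<2\pi$ for large $b$, locally uniformly in $\lambda$.

If $3\le n<\lambda$, the intermediate value theorem now gives $b>0$ with $\Theta(b)=(n-\frac12)\pi$. Lemma 1 turns this orbit into the required solution.

For $\lambda=2$ we have $\Theta\equiv3\pi/2$, by Lemma 4 and the calculation at $b=0$. Continuity and the estimate at large $b$ then give $\Theta<2\pi$ for all $b$ when $\lambda$ is close to $2$. But a regular orbit with $\lambda>2$ has at least four nodes, so either it or its reversal has $\Theta\ge2\pi$. Hence there is none. \hfill$\square$

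\section{Summary}

\paragraph{Two rotational symmetries.} For every $\xi$ there are the solutions of \cite{KL}: locally AdS$_3\times S^2$, and the purely electric AdS$_2$ family containing AdS$_2\times S^3$. The other static solutions with non-toroidal horizon all carry both electric and magnetic fields. Up to scale and global identifications they are as follows.
\begin{center}
\begin{tabular}{ll}
$\xi=0$ & AdS$_2\times S^2\times S^1$ only\\
$0<|\xi|<1/2$ & family (ii) only, with parameter $\alpha$\\
$1/2\le|\xi|<1$ & none\\
$|\xi|=1$ & family (iii) only, with parameters $\alpha$ and $c$\\
$|\xi|>1$ & at least four nodes; $2(n-1)$ nodes occur if $3\le n<2|\xi|$
\end{tabular}
\end{center}
The member $\alpha=0$ of family (ii) is the homogeneous solution of \cite{KL}. The second example given there for $0<\xi^2<1/4$ also has constant $\Gamma$, so by Theorem 2 it is the same geometry in other coordinates. For $\alpha\ne0$ the warp factor is the square of a linear function, as in the rotating solutions of \cite{CL}. We expect family (ii) to be a limit of those solutions, and our contribution in this range is its uniqueness. Family (iii) must be contained implicitly in the general form of \cite{KLhid}, but we are not aware that it has been identified before.

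For $|\xi|>1$ the classification is not complete. We have not shown that the solution with a given number of nodes is unique up to $\alpha$, nor that the non-existence statement in Theorem 3 extends up to $|\xi|=3/2$.

\paragraph{No rotational symmetry.} For $\xi\ne1$ close to $1$ there is no $U(1)^2$-invariant AdS$_2$ solution on $S^3$ with a magnetic field, yet there is one with no rotational symmetry. So the intrinsic rigidity of rotating horizons does not extend to static ones. The branch we constructed meets AdS$_2\times S^3$ at $\xi=1$, and we do not know whether such horizons exist in minimal supergravity itself. We have also not addressed which of these geometries are limits of complete black hole spacetimes.

\end{document}
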